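\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\catO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\enva}[1]{\mathcal{U}(#1)}
\newcommand{\pr}{\mathord{\downarrow}_0}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\PFun}{PFun}
\DeclareMathOperator{\TFun}{TFun}
\DeclareMathOperator{\IFun}{IFun}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

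\title{A short proof that $\catO_0$ acts\\ faithfully on itself}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of K\aa hrstr\"om's theorem that tensoring, together
with its two adjoints, defines three faithful functors from the principal
block $\catO_0$ to its category of endofunctors. Each of them distinguishes
non-isomorphic modules, and their values preserve tilting, projective and
injective modules, respectively. Two lemmas are deduced from the graded
Nakayama lemma, and the rest follows by adjunction. The argument also
covers the parabolic case.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The category $\catO$ of a semisimple Lie algebra $\fg$ is stable under
tensoring with finite dimensional modules, which is the source of the
projective functors of~\cite{bg}. The tensor product of two arbitrary
modules in $\catO$ is usually too large to lie in $\catO$.
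K\aa hrstr\"om~\cite{kah}, developing ideas of Ovsienko and Mazorchuk,
showed that its component in the principal block nevertheless behaves well.
Each $M\in\catO_0$ gives an exact endofunctor $G_M=(M\otimes-)\pr$ of
$\catO_0$ preserving tilting modules. Its left adjoint $F_M$ preserves
projectives, and its right adjoint $H_M$ preserves injectives. Moreover,
each of $F$, $G$, $H$ is faithful and determines $M$ up to isomorphism.
This is~\cite[Theorem~3.1]{kah}, which we reprove here.

The proof in~\cite{kah} sets up infinite composition series and a block
decomposition in an enlargement of $\catO$, and constructs bases of tensor
products over $\enva{\fn_-}$ by induction. For the faithfulness of $F$ and
$H$ it studies a truncation functor, derives a formula for $F_M$
following~\cite{fiebig}, and computes with this formula on the antidominant
Verma module. We know of no other proof of the whole theorem. The closest
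later work is~\cite[Section~2]{murakami}, where the block components of
$M\otimes N$ are treated through the branching theory of~\cite{kobayashi},
and an infinite Verma flag of $\Delta(\lambda)\otimes N$ is obtained from
the tensor identity. Adjoints and faithfulness are not considered there.

We need none of these constructions, for three reasons. First, the weights
of a minimal generating set of $G_MN$ over $\enva{\fn_-}$ lie in a single
orbit of the Weyl group, so $G_MN\in\catO_0$. Second, a module $T$ is
tilting exactly when $T$ and its dual are \emph{projective} over
$\enva{\fn_-}$. Projectivity passes to tensor products and to direct
summands for formal reasons, so no basis or filtration of $M\otimes T$ has
to be found. The three preservation properties thus become instances of
one fact about adjoint functors. Third, $\Hom(F_M-,\bbC)\cong\Hom(-,M)$,
and similarly for $H_M$, so the remaining assertions are the Yoneda lemma.

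Section~\ref{sec:notation} lists the textbook facts that we use and proves
the two lemmas. Section~\ref{sec:main} proves the theorem. After that proof
is complete, we show that the functors still detect objects and morphisms
when restricted to projective, tilting and injective modules.
Section~\ref{sec:parabolic} treats the parabolic case, and
Section~\ref{sec:example} gives a small example.

\smallskip
\noindent{\bf Acknowledgments:}
From~\cite{kah} we keep the definition of the functors, the arguments that
the adjoints exist and preserve projectives and injectives, the use of
duality and of restriction to $\fn_-$, and the evaluation of $G_M$ at the
trivial module. No result of~\cite{kah} is assumed. The other ingredients
are classical, and our contribution is the way they are combined. The
computation in Lemma~\ref{lem:finite} is the degree zero case of the
Casselman--Osborne lemma~\cite{co}. Lemma~\ref{lem:flag} is a form of the
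well-known criterion for Verma flags by freeness over $\enva{\fn_-}$;
compare~\cite{bgg} and~\cite[Lectures~16 and~20]{etingof}.

\section{Notation and preliminaries}
\label{sec:notation}

Let $\fg=\fn_-\oplus\fh\oplus\fn_+$ be a finite dimensional complex
semisimple Lie algebra. Write $U=\enva{\fn_-}$ for the enveloping algebra
of $\fn_-$, and $Z$ for the centre of $\enva{\fg}$. For weights,
$\lambda\leqslant\mu$ means that $\mu-\lambda$ is a sum of positive roots.
The category $\catO$ consists of the weight $\fg$-modules which are finitely
generated over $U$. The Verma module $\Delta(\lambda)$ has simple quotient
$L(\lambda)$ and central character $\chi_\lambda$; thus $L(0)=\bbC$ is the
trivial module. A module in $\catO$ belongs to $\catO_0$ if $z-\chi_0(z)$
acts on it locally nilpotently for all $z\in Z$.

Let $M^\star=\bigoplus_\lambda\Hom_\bbC(M_\lambda,\bbC)$ be the dual of a
weight module $M$, with $\fg$ acting through the Chevalley
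anti-automorphism. A \emph{Verma flag} is a finite filtration whose
subquotients are Verma modules, and $T\in\catO_0$ is \emph{tilting} if both
$T$ and $T^\star$ have one. We use the following standard facts; for the
first two, see~\cite[Chapters~1 and~3]{humphreys}.
\begin{enumerate}
\item[(S1)] Modules in $\catO_0$ have finite dimensional weight spaces and
  all their weights are $\leqslant0$. The functor $\star$ is an exact
  duality of $\catO_0$, and $\catO_0$ is equivalent to the category of
  finite dimensional modules over a finite dimensional algebra $A$.
\item[(S2)] (Harish-Chandra.) Each $z\in Z$ lies in
  $\xi(z)+\fn_-\enva{\fg}\fn_+$, where $\xi(z)\in\enva{\fh}$ acts on vectors
  of weight $\lambda$ by $\chi_\lambda(z)$. Only finitely many $\lambda$
  satisfy $\chi_\lambda=\chi_0$, namely those in the dot orbit of $0$ under
  the Weyl group.
\item[(S3)] An exact $\bbC$-linear endofunctor $E$ of $\catO_0$ has both
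  adjoints. Indeed, on $A$-modules $E\cong E(A)\otimes_A-$ by the
  Eilenberg--Watts theorem~\cite{watts}, so $\Hom_A(E(A),-)$ is a right
  adjoint. If $R$ is right adjoint to $\star E\star$, then $\star R\star$
  is left adjoint to $E$.
\item[(S4)] A functor $E$ between abelian categories with an exact right
  adjoint $R$ preserves projectives, because $\Hom(EP,-)\cong\Hom(P,R-)$.
  Dually, a functor with an exact left adjoint preserves injectives.
\end{enumerate}

For $M,N\in\catO_0$, the weight space
\[
  (M\otimes N)_\lambda
  =\bigoplus_{\lambda\leqslant\mu\leqslant0}M_\mu\otimes N_{\lambda-\mu}
\]
is finite dimensional, and vanishes unless $\lambda\leqslant0$. Hence the
natural homomorphism $M^\star\otimes N^\star\to(M\otimes N)^\star$ is
bijective. Also, since $Z$ preserves each weight space, $M\otimes N$ is the
direct sum of the generalised eigenspaces of $Z$. These are submodules, and
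homomorphisms respect them. We denote the summand belonging to $\chi_0$ by
$(M\otimes N)\pr$. It is thus functorial and exact in each of $M$ and $N$.

Both lemmas below rest on the graded Nakayama lemma: if $Q$ is a weight
module over $\fn_-\oplus\fh$ whose weights are $\leqslant0$, then
\begin{equation}
\label{eq:nakayama}
  Q=\fn_-Q\quad\Longrightarrow\quad Q=0.
\end{equation}
Indeed, a non-zero $Q$ has a maximal weight, which cannot occur in
$\fn_-Q$. Given a weight $\fg$-module $Y$ whose weights are $\leqslant0$,
choose an $\fh$-stable complement $V$ to $\fn_-Y$ in $Y$, and consider the
map from the free $U$-module
\begin{equation}
\label{eq:cover}
  p\colon U\otimes V\to Y,\qquad u\otimes v\mapsto uv.
\end{equation}
It preserves weights and is bijective modulo $\fn_-$. So it is surjective,
by~\eqref{eq:nakayama} applied to $\coker p$.

\begin{lemma}
\label{lem:finite}
If $M,N\in\catO_0$, then $Y=(M\otimes N)\pr$ belongs to $\catO_0$.
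\end{lemma}

\begin{proof}
By (S2), $Z$ acts on $(Y/\fn_-Y)_\lambda$ through $\chi_\lambda$. So this
finite dimensional space vanishes unless $\chi_\lambda=\chi_0$, which leaves
finitely many $\lambda$. Hence $\dim V<\infty$ in~\eqref{eq:cover}, and $Y$
is finitely generated over $U$.
\end{proof}

\begin{lemma}
\label{lem:flag}
A module $Y\in\catO_0$ has a Verma flag if and only if it is projective as
a $U$-module.
\end{lemma}

\begin{proof}
Verma modules are free over $U$, and hence so is any module with a Verma
flag. Conversely, if $Y$ is projective over $U$, then~\eqref{eq:cover}
splits over $U$. As $p$ is bijective modulo $\fn_-$, this gives
$\ker p=\fn_-\ker p$, and so $\ker p=0$ by~\eqref{eq:nakayama}.

The space $V\cong Y/\fn_-Y$ is finite dimensional. Choose a basis
$v_1,\dots,v_r$ of $V$, of weights $\lambda_1,\dots,\lambda_r$, such that
$\lambda_j>\lambda_i$ implies $j<i$, and put
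$Y^{(i)}=Uv_1\oplus\dots\oplus Uv_i$. Every vector in $Y=Y^{(r)}$ of weight
$>\lambda_i$ lies in $Y^{(i-1)}$, so $\fn_+v_i\subseteq Y^{(i-1)}$. By
induction on $i$, it follows that $Y^{(i)}$ is a $\fg$-submodule and that
$Y^{(i)}/Y^{(i-1)}$ is a highest weight module generated by $v_i$. Being
free over $U$, this quotient is $\Delta(\lambda_i)$.
\end{proof}

\section{The functors}
\label{sec:main}

As in~\cite{kah}, we write $\PFun(\catO_0)$, $\TFun(\catO_0)$ and
$\IFun(\catO_0)$ for the categories of those endofunctors of $\catO_0$ that
send projectives to projectives, tilting modules to tilting modules, and
injectives to injectives, respectively. The morphisms are the natural
transformations.

\begin{theorem}[K\aa hrstr\"om]
\label{thm:main}
For each $M\in\catO_0$, the formula $G_MN=(M\otimes N)\pr$ defines an exact
endofunctor of $\catO_0$, which has a left adjoint $F_M$ and a right adjoint
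$H_M$. These form faithful functors
\begin{align*}
  F&\colon\catO_0\to\PFun(\catO_0)^{\mathrm{op}},\\
  G&\colon\catO_0\to\TFun(\catO_0),\\
  H&\colon\catO_0\to\IFun(\catO_0)^{\mathrm{op}}.
\end{align*}
For each $X\in\{F,G,H\}$, the functors $X_M$ and $X_N$ are isomorphic
precisely when the modules $M$ and $N$ are.
\end{theorem}

By Lemma~\ref{lem:finite}, $G_M$ is an exact endofunctor of $\catO_0$,
depending functorially on $M$. By (S3) it has adjoints:
\begin{equation}
\label{eq:adj}
\begin{aligned}
  \Hom_\fg(F_MK,L)&\cong\Hom_\fg(K,G_ML),\\
  \Hom_\fg(L,H_MK)&\cong\Hom_\fg(G_ML,K).
\end{aligned}
\end{equation}
In particular $F_M$ is right exact and $H_M$ is left exact. The right hand
sides of~\eqref{eq:adj} are functorial in $M$. By the Yoneda lemma there is
therefore a unique way of making $F_M$ and $H_M$ contravariant functors of
$M$ such that~\eqref{eq:adj} is natural in $M$ as well
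(see~\cite[IV.7]{maclane}).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $G_M$ is exact, (S4) shows that $F_M$ preserves projectives and $H_M$
preserves injectives.

Next we apply (S4) to the category of all $U$-modules. For any $U$-module
$B$, the functor $B\otimes-$ has the exact right adjoint $\Hom_\bbC(B,-)$,
where $x\in\fn_-$ acts by $(xf)(b)=xf(b)-f(xb)$. So $B\otimes-$ preserves
projectives. If $T\in\catO_0$ is tilting, then $T$ and $T^\star$ are
projective over $U$ by Lemma~\ref{lem:flag}. Hence so are $M\otimes T$ and
$M^\star\otimes T^\star\cong(M\otimes T)^\star$, and so are their direct
summands $G_MT$ and $(G_MT)^\star$. By Lemma~\ref{lem:flag} again, $G_MT$
is tilting.

Finally, $M\otimes\bbC\cong M$ already lies in $\catO_0$. Putting $L=\bbC$
in~\eqref{eq:adj}, we obtain isomorphisms
\begin{equation}
\label{eq:recover}
\begin{aligned}
  G_M\bbC&\cong M,\\
  \Hom_\fg(F_M-,\bbC)&\cong\Hom_\fg(-,M),\\
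  \Hom_\fg(\bbC,H_M-)&\cong\Hom_\fg(M,-),
\end{aligned}
\end{equation}
all natural in $M$. Thus each $X\in\{F,G,H\}$, followed by a suitable
functor, is isomorphic to the identity or to a Yoneda embedding, and these
are fully faithful. So $X$ is faithful, and $X_M\cong X_N$ implies
$M\cong N$. The converse holds for any functor.
\end{proof}

\begin{remark}
In~\cite{kah} the transformation $F_\phi$ attached to a homomorphism $\phi$
is defined through an explicit model of $F_M$. The adjunction for that model
comes from the evaluation pairing between $M$ and its restricted dual, and
so it is natural in $M$. By the uniqueness noted after~\eqref{eq:adj}, our
functors agree with those of~\cite{kah} on morphisms too.
\end{remark}

The theorem is now proved. The isomorphisms~\eqref{eq:recover} also give the
following refinement, whose part about objects
is~\cite[Proposition~3.9]{kah}.

\begin{proposition}
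Restrict $F_M$, $G_M$ and $H_M$ to the full subcategories of projective,
tilting and injective modules, respectively. Each of the resulting functors
of $M$ is faithful and determines $M$ up to isomorphism.
\end{proposition}

\begin{proof}
Let $P$ be a projective generator of $\catO_0$. By~\eqref{eq:recover}, the
restriction of $F_M$ determines the $\End_\fg(P)$-module $\Hom_\fg(P,M)$,
naturally in $M$. As $\Hom_\fg(P,-)$ is a fully faithful functor to
$\End_\fg(P)$-modules, the claim for $F$ follows. For $H$, use
$\Hom_\fg(-,P^\star)$ in the same way.

For $G$, let $T$ be the indecomposable tilting module of highest weight $0$.
Its zero weight space is one dimensional, $T\cong T^\star$, and $T$ contains
$\Delta(0)$ with a quotient having a Verma flag
\cite[Chapter~11]{humphreys}. Any module in $\catO_0$ with a Verma flag
embeds in a tilting module \cite[Lemma~6]{ringel}. Hence there is a map of
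tilting modules $b\colon T\to T'$ with $\ker b=\Delta(0)$. Its dual is a map
$a\colon (T')^\star\to T$ with $\coker a\cong\Delta(0)^\star$. The composite
$\ker b\to T\to\coker a$ is non-zero in weight $0$, so its image is the
socle $\bbC$ of $\Delta(0)^\star$. Since $G_M$ is exact,
\[
  M\cong G_M\bbC\cong\im\bigl(\ker G_Mb\to\coker G_Ma\bigr)
\]
naturally in $M$. The right hand side involves only the restriction of
$G_M$ to tilting modules, and is functorial in that restriction.
\end{proof}

\section{Parabolic subcategories}
\label{sec:parabolic}

Let $\fp=\fl\oplus\fu$ be a parabolic subalgebra containing
$\fh\oplus\fn_+$, with Levi factor $\fl\supseteq\fh$ and nilradical $\fu$,
and let $\fm\subseteq\fn_-$ be the opposite nilradical. The category
$\catO_0^\fp$ consists of the modules in $\catO_0$ which are direct sums of
finite dimensional simple $\fl$-modules. It contains $\bbC$, is closed under
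subquotients, and satisfies (S1), hence also (S3);
see~\cite[Chapter~9]{humphreys}. Its tilting modules are defined using the
generalised Verma modules, which are induced from finite dimensional simple
$\fp$-modules. We recover~\cite[Theorem~5.2]{kah}.

\begin{theorem}
Theorem~\ref{thm:main} holds with $\catO_0^\fp$ in place of $\catO_0$.
\end{theorem}

\begin{proof}
The condition on the $\fl$-action passes to tensor products and summands,
so $G_M$ preserves $\catO_0^\fp$ for $M\in\catO_0^\fp$. The proof of
Theorem~\ref{thm:main} then applies with $\enva{\fm}$ in place of $U$, once
we know that $Y\in\catO_0^\fp$ has a generalised Verma flag if and only if
it is projective over $\enva{\fm}$.

Generalised Verma modules are free over $\enva{\fm}$, which gives one
direction. Conversely, let $Y$ be projective over $\enva{\fm}$, and choose
an $\fl$-stable complement $V$ to $\fm Y$. Since
$U=\enva{\fm}\,\enva{\fn_-\cap\fl}$ and $\fl$ acts locally finitely, $Y$ is
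finitely generated over $\enva{\fm}$, and so $\dim V<\infty$. The
implication~\eqref{eq:nakayama} holds for $\fm$, and gives
$Y\cong\enva{\fm}\otimes V$ as before.

Let $h\in\fh$ be the element on which the simple roots of $\fl$ vanish and
the other simple roots take the value $1$. It is central in $\fl$. Write
$V=V_1\oplus\dots\oplus V_r$ as a sum of simple $\fl$-modules, numbered so
that the integers by which $h$ acts on them are non-increasing, and put
$Y^{(i)}=\bigoplus_{j\leq i}\enva{\fm}V_j$. As $\fu$ raises the eigenvalues
of $h$ and $\fm$ lowers them, $\fu V_i\subseteq Y^{(i-1)}$. By induction the
$Y^{(i)}$ are $\fg$-submodules, with
$Y^{(i)}/Y^{(i-1)}\cong\enva{\fg}\otimes_{\enva{\fp}}V_i$.
\end{proof}

\section{An example: $\mathfrak{sl}_2(\bbC)$}
\label{sec:example}

Our proof uses that $G_M$ preserves projectivity over $U$. It need not
preserve projectivity in $\catO_0$. Let $\fg=\mathfrak{sl}_2(\bbC)$, with
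positive root $\alpha$. The simple modules in $\catO_0$ are $\bbC$ and
$S=\Delta(-\alpha)$. We have $G_S\bbC\cong S$, while $G_SS=0$ because all
weights of $S\otimes S$ are $\leqslant-2\alpha$. Applying $G_S$ to
\[
  0\to S\to\Delta(0)\to\bbC\to0
\]
gives $G_S\Delta(0)\cong S$. Both $\Delta(0)$ and $S$ are free over $U$,
but only $\Delta(0)$ is projective in $\catO_0$.

\begin{thebibliography}{99}

\bibitem{bg}
J.~N.~Bernstein and S.~I.~Gelfand,
\emph{Tensor products of finite and infinite dimensional representations of
semisimple Lie algebras}, Compositio Math. \textbf{41} (1980), 245--285.

\bibitem{bgg}
J.~N.~Bernstein, I.~M.~Gelfand and S.~I.~Gelfand,
\emph{Category of $\fg$-modules},
Funct. Anal. Appl. \textbf{10} (1976), 87--92.

\bibitem{co}
W.~Casselman and M.~S.~Osborne,
\emph{The $\fn$-cohomology of representations with an infinitesimal
character}, Compositio Math. \textbf{31} (1975), 219--227.

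\bibitem{etingof}
P.~Etingof, \emph{Representations of Lie groups},
lecture notes for MIT course 18.757, MIT OpenCourseWare, 2023.

\bibitem{fiebig}
P.~Fiebig,
\emph{Centers and translation functors for the category $\catO$ over
Kac--Moody algebras}, Math. Z. \textbf{243} (2003), 689--717.

\bibitem{humphreys}
J.~E.~Humphreys,
\emph{Representations of semisimple Lie algebras in the BGG category
$\catO$}, Graduate Studies in Mathematics 94, Amer. Math. Soc., 2008.

\bibitem{kah}
J.~K\aa hrstr\"om,
\emph{Tensoring with infinite-dimensional modules in $\catO_0$},
Algebr. Represent. Theory \textbf{13} (2010), 561--587.
Numbering as in arXiv:0708.2218.

\bibitem{kobayashi}
T.~Kobayashi,
\emph{Restrictions of generalized Verma modules to symmetric pairs},
Transform. Groups \textbf{17} (2012), 523--546.

\bibitem{maclane}
S.~Mac~Lane, \emph{Categories for the working mathematician},
2nd ed., Graduate Texts in Mathematics 5, Springer, 1998.

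\bibitem{murakami}
R.~Murakami,
\emph{Branching problem of tensoring two Verma modules and its application
to differential symmetry breaking operators}, arXiv:2403.19106.

\bibitem{ringel}
C.~M.~Ringel,
\emph{The category of modules with good filtrations over a quasi-hereditary
algebra has almost split sequences}, Math. Z. \textbf{208} (1991), 209--223.

\bibitem{watts}
C.~E.~Watts,
\emph{Intrinsic characterizations of some additive functors},
Proc. Amer. Math. Soc. \textbf{11} (1960), 5--8.

\end{thebibliography}

\end{document}
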